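\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The log-concave moment problem]{The log-concave moment problem and the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskenazis, Nayar and Tkocz [Adv.\ Math.\ 334 (2018), 389--416] proved that any $n$ moments of a symmetric log-concave function are matched by exactly one member of each of two $n$-parameter families of piecewise log-affine functions, and that these two members are the only extremisers of any further moment. Their proof determines the topology of the set of moment vectors and uses invariance of domain. We give a short, self-contained proof of the full theorem in which the moments are matched one at a time by the intermediate value theorem.
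\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the solution of the log-concave moment problem found in \cite{ENT}. The hard part of that result is the existence of a piecewise log-affine function with $n$ parameters and $n$ prescribed moments. Let us first describe how we construct it.

The functions in question are obtained by applying alternately two operations to functions on $[0,\infty)$, the \emph{tilt} and the \emph{shift},
\begin{equation}\label{eq:TS}
T_cf(t)=e^{-ct}f(t),\qquad S_cf(t)=f\big((t-c)_+\big).
\end{equation}
Each operation brings in one parameter. If the parameter $c$ of the last operation is frozen, that operation can be absorbed into the weights $t^{p}$ defining the moments, and we are left with a moment problem of the same kind with one parameter fewer. By induction, the remaining $n$ parameters can be chosen to match $n$ moments. As $c$ varies, the resulting function moves from one extremiser of the next moment to the other, so for some $c$ it matches that moment too.

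\subsection{The log-concave moment problem}
Let $\mc L$ be the set of even functions $f=e^{-V}$ with $V:\R\to\R\cup\{\infty\}$ convex and $f(0)=1$. We identify each of them with its restriction to $[0,\infty)$, which is nonincreasing. Given distinct exponents $p_i>-1$, put
\[
m_i(f)=\int_0^\infty t^{p_i}f(t)\dd t.
\]
For $n\ge1$, the classes $\mc L_n^\pm\subset\mc L$ are defined according to the parity of $n$ by
\begin{equation}\label{eq:classes}
\begin{split}
\mc L_{2k}^-&=\Big\{\exp\Big(-a_1t-\textstyle\sum_{j=2}^{k}a_j(t-b_j)_+\Big)\1_{t\le b_{k+1}}\Big\},\\
\mc L_{2k+1}^+&=\Big\{\exp\Big(-a_1t-\textstyle\sum_{j=2}^{k+1}a_j(t-b_j)_+\Big)\Big\},\\
\mc L_{2k}^+&=\Big\{\exp\Big(-\textstyle\sum_{j=1}^{k}a_j(t-b_j)_+\Big)\Big\},\\
\mc L_{2k+1}^-&=\Big\{\exp\Big(-\textstyle\sum_{j=1}^{k}a_j(t-b_j)_+\Big)\1_{t\le b_{k+1}}\Big\}.
\end{split}
\end{equation}
All parameters range over $[0,\infty]$, the $b_j$ are nondecreasing in $j$, and $\infty\cdot0=0$. The following is Theorem 7 of \cite{ENT}, in the numbering of the arXiv version.

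\begin{theorem}[Eskenazis, Nayar and Tkocz]\label{thm:main}
Fix $n\ge1$, distinct exponents $p_1,\ldots,p_{n+1}>-1$ and $f\in\mc L$.
\begin{enumerate}
\item[(i)] Exactly one $f_+\in\mc L_n^+$ and exactly one $f_-\in\mc L_n^-$ satisfy $m_i(f_\pm)=m_i(f)$ for $i=1,\ldots,n$.
\item[(ii)] If the number of exponents larger than $p_{n+1}$ is even, then
\[
m_{n+1}(f_-)\le m_{n+1}(f)\le m_{n+1}(f_+),
\]
and if it is odd, the opposite inequalities hold. In both cases, $m_{n+1}(f)=m_{n+1}(f_\pm)$ forces $f=f_\pm$ almost everywhere.
\end{enumerate}
\end{theorem}

The last two words only account for the value of $f$ at the endpoint of its support, which no moment detects. Members of $\mc L_n^\pm$ are left-continuous on $(0,\infty)$, so two of them which agree almost everywhere are equal.

Theorem \ref{thm:main} sharpens the description of extremisers given by the localisation theorem of Fradelizi and Gu\'edon \cite{FG}. The proof in \cite{ENT} shows inductively that the set of moment vectors is homeomorphic to a ball. It identifies the boundary of this set and those of the parameter spaces, proves that the inverse of the moment map is continuous, and obtains surjectivity from Brouwer's invariance of domain theorem. None of these steps is needed below. We do keep the sign change argument by which (ii) is proved in \cite{ENT}, a classical device in the theory of Chebyshev systems (see \cite{KS}). We run it without determinants, and uniqueness then follows with no separate case analysis. The Khintchine inequalities of \cite{ENT} are independent of Theorem \ref{thm:main} and are not discussed here.

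Our deformation has a classical counterpart in the moment problem for arbitrary positive measures. There, the canonical representations of Markov and Krein join the two principal representations of a moment vector (see \cite[Chapter II]{KS}), and Huybrechs \cite{Huy} follows such paths to compute quadrature rules one moment at a time. That theory concerns a convex cone of measures, whereas $\mc L$ is not convex. For log-concave densities under a small number of constraints, an additional moment was matched along an explicit one-parameter family by Eitan \cite{Eit} and by Chasapis, Eskenazis and Tkocz \cite[Lemma 5]{CET}. What we add is the recursion through \eqref{eq:TS}, which produces such a family for every $n$.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Two by-products are recorded in Section \ref{sec:remarks}.

\section{Matching the moments of symmetric log-concave functions}\label{sec:proof}

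Extend the given exponents to an infinite sequence $p_1,p_2,\ldots$ of distinct numbers larger than $-1$. To make the induction work we allow slightly more general weights. For $w=(\alpha,\beta)\in[0,\infty)^2$ let
\[
m_i^w(f)=\int_0^\infty e^{-\alpha t}(t+\beta)^{p_i}f(t)\dd t,\qquad
\Psi_n^w=(m_1^w,\ldots,m_n^w).
\]
Theorem \ref{thm:main} is the case $w=(0,0)$ of the following statement.

\begin{theorem}\label{thm:weighted}
For every $w\in[0,\infty)^2$, Theorem \ref{thm:main} holds with $m_i^w$ in place of $m_i$.
\end{theorem}

\subsection{Tilts and shifts}
If $f\in\mc L$, $s>0$ and $0<\theta<1$, then log-concavity and $f\le f(0)=1$ give
\begin{equation}\label{eq:decay}
f(s)\le\theta\quad\Longrightarrow\quad f(t)\le\theta^{\,t/s-1}\ \text{ for all } t\ge0.
\end{equation}
Call the functions $\1_{\{0\}}$ and $1$ \emph{trivial}. Any other $f\in\mc L$ is positive near $0$ and decays exponentially by \eqref{eq:decay}. Its moments are therefore finite, and
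\begin{equation}\label{eq:trivial}
0=m_1^w(\1_{\{0\}})<m_1^w(f)<m_1^w(1)\le\infty.
\end{equation}
Thus a trivial function shares its first moment with no other member of $\mc L$. It also belongs to every class $\mc L_n^\pm$, so Theorem \ref{thm:weighted} holds for trivial $f$.

It is convenient to sort the classes by their behaviour at the origin. Of the two classes $\mc L_n^\pm$, let $\mc T_n$ be the one given by the first two lines of \eqref{eq:classes} and $\mc S_n$ the one given by the last two. Put also $\mc T_0=\{\1_{\{0\}}\}$ and $\mc S_0=\{1\}$. To treat both classes at once, we let
\[
(R,\mc X,\mc Y)\quad\text{stand for either}\quad(T,\mc T,\mc S)\quad\text{or}\quad(S,\mc S,\mc T).
\]
In both cases $R_0$ is the identity, $R_cR_{c'}=R_{c+c'}$, and $R_\infty f$ is trivial for every $f\in\mc L$.

\begin{lemma}\label{lm:recursion}
\begin{enumerate}
\item[(i)] For $n\ge0$ we have $\mc X_{n+1}=\{R_cg:\ c\in[0,\infty],\ g\in\mc Y_n\}$ and $\mc Y_n\subseteq\mc Y_{n+1}$.
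\item[(ii)] For every $w\in[0,\infty)^2$ and $c\in[0,\infty)$ there is $w'\in[0,\infty)^2$ such that, for all $f,g\in\mc L$ and $n\ge1$,
\[
\Psi_n^w(R_cf)=\Psi_n^w(R_cg)\quad\Longleftrightarrow\quad\Psi_n^{w'}(f)=\Psi_n^{w'}(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applied to a member of $\mc S_n$, the tilt $T_c$ adds the term $-ct$ to the exponent. Applied to a member of $\mc T_n$, the shift $S_c$ turns $-a_1t$ into $-a_1(t-c)_+$ and each $b_j$ into $b_j+c$; for $n=0$ it gives $\1_{t\le c}$. By \eqref{eq:classes}, we obtain exactly the members of $\mc T_{n+1}$ and $\mc S_{n+1}$, respectively. The inclusions now follow by induction from $\mc T_0\subseteq\mc T_1$ and $\mc S_0\subseteq\mc S_1$.

(ii) For $w=(\alpha,\beta)$ we have
\[
m_i^w(T_cf)=m_i^{(\alpha+c,\beta)}(f),\qquad
m_i^w(S_cf)=m_i^w(\1_{[0,c]})+e^{-\alpha c}\,m_i^{(\alpha,\beta+c)}(f).\qedhere
\]
\end{proof}

\subsection{Sign changes}
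The inequalities and the uniqueness rest on two lemmas. The first is a standard consequence of Descartes' rule of signs, whose classical proof, due to Laguerre, we recall (see \cite[Part V]{PSz}).

\begin{lemma}\label{lm:descartes}
Let $r\ge0$, $q_0<\cdots<q_r$ and $0<x_1<\cdots<x_r$. There is a function $h(x)=\sum_{i=0}^r\lambda_ix^{q_i}$, with $(-1)^{r-i}\lambda_i>0$ for all $i$, which has the sign of $\prod_{j=1}^r(x-x_j)$ at every $x>0$.
\end{lemma}

\begin{proof}
A nonzero sum of powers $h$ whose nonzero coefficients, ordered by exponent, change sign $\nu$ times has at most $\nu$ positive zeros, counted with multiplicity. This is clear for $\nu=0$. For $\nu>0$, take $q$ strictly between the exponents of two consecutive terms of opposite signs. The coefficients of $(x^{-q}h)'$ change sign $\nu-1$ times, so the bound follows by induction and Rolle's theorem.

Now take a nonzero solution $(\lambda_0,\ldots,\lambda_r)$ of the $r$ linear equations $h(x_j)=0$. By the bound, the $\lambda_i$ are nonzero and alternate in sign, the zeros $x_j$ are simple, and there are no other positive zeros. It remains to normalise so that $\lambda_r>0$.
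\end{proof}

\begin{lemma}\label{lm:crossings}
Let $n\ge1$, $f\in\mc L$ and $g\in\mc L_n^\pm$. There are points $0<t_1<\cdots<t_r$, with $0\le r\le n$, and $\varepsilon\in\{-1,1\}$ such that
\begin{equation}\label{eq:pattern}
\varepsilon\big(g(t)-f(t)\big)\prod_{j=1}^r(t-t_j)\ge0\qquad\text{for almost every } t>0,
\end{equation}
and such that $\varepsilon$ is the sign of the class $\mc L_n^\pm$ if $r=n$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:classes} writes $g$ as a product of at most one \emph{initial factor} $e^{-a_1t}$, some \emph{kinks} $e^{-a_j(t-b_j)_+}$ and, precisely in the class $\mc L_n^-$, a \emph{cut-off} $\1_{t\le b_{k+1}}$. These carry one, two and one parameters respectively, $n$ in total.

The $b_j$ divide $(0,\infty)$ into open, possibly empty, pieces: a first piece, and one starting at each $b_j$. On each piece $g$ is log-affine or zero, so by the log-concavity of $f$ the part of the piece where $f>g$ is an interval. Beyond a cut-off, where $g=0$, enlarge this interval to the whole piece. Let $E$ be the union of these intervals. Then $f\ge g$ on $E$, and $f\le g$ almost everywhere outside $E$.

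We count the endpoints of the intervals that lie in $(0,\infty)$. A kink contributes at most two and a cut-off at most one. If there is no initial factor, the first piece contributes none, as $g=1\ge f$ on it. Otherwise it contributes at most one: $t^{-1}\log f(t)$ is nonincreasing, so the interval is empty or starts at $0$. Hence the one-sided limits of $\1_E$ differ at only $r\le n$ points $t_j>0$. With these points \eqref{eq:pattern} holds, where $\varepsilon=1$ if $E$ is bounded and $\varepsilon=-1$ if it is not.

If $r=n$, all the above bounds are attained. In the class $\mc L_n^+$ every nonempty interval then has a finite right endpoint, so $E$ is bounded. In the class $\mc L_n^-$ the cut-off point is then finite, so $E$ is unbounded.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $n\ge1$, $w\in[0,\infty)^2$ and $\sigma=(-1)^{\#\{i\le n:\ p_i>p_{n+1}\}}$. If $f\in\mc L$ and $g\in\mc L_n^\pm$ satisfy $\Psi_n^w(f)=\Psi_n^w(g)$, then either $f=g$ almost everywhere or
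\begin{equation}\label{eq:strict}
\pm\,\sigma\big(m_{n+1}^w(g)-m_{n+1}^w(f)\big)>0.
\end{equation}
In particular, $\Psi_n^w$ is injective on $\mc L_n^+$ and on $\mc L_n^-$.
\end{proposition}

\begin{proof}
Suppose that $f\ne g$ on a set of positive measure. By \eqref{eq:trivial} neither function is trivial, so their moments are finite. Take $t_1,\ldots,t_r$ and $\varepsilon$ from Lemma \ref{lm:crossings}. Let $h(x)=\sum_{i=1}^{r+1}\lambda_ix^{p_i}$ be given by Lemma \ref{lm:descartes} for the points $x_j=t_j+\beta$ and the exponents $p_1,\ldots,p_{r+1}$, sorted increasingly. By \eqref{eq:pattern},
\[
\varepsilon\sum_{i=1}^{r+1}\lambda_i\big(m_i^w(g)-m_i^w(f)\big)
=\int_0^\infty e^{-\alpha t}\,|h(t+\beta)|\,|g(t)-f(t)|\dd t>0.
\]
The terms with $i\le n$ vanish, so $r=n$. Then $\varepsilon$ is the sign of the class and $\lambda_{n+1}$ has sign $\sigma$, which is \eqref{eq:strict}. If $f$ and $g$ were distinct members of the same class, \eqref{eq:strict} would also hold with their roles exchanged, which is impossible.
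\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}
Proposition \ref{prop:comparison} gives (ii) and the uniqueness in (i). We prove existence by induction on $n$, for all $w$ and both classes simultaneously. As noted after \eqref{eq:trivial}, only nontrivial $f$ need to be considered.

For $n=1$, the functions $c\mapsto m_1^w(e^{-ct})$ and $c\mapsto m_1^w(\1_{[0,c]})$ are continuous on $(0,\infty)$. Each tends to $0$ at one end and to $m_1^w(1)$ at the other, so by \eqref{eq:trivial} each takes the value $m_1^w(f)$.

Assume existence for $n$. We have to match $n+1$ moments of $f$ by a member of $\mc X_{n+1}$. The induction hypothesis provides $u\in\mc Y_n$ and $v\in\mc X_n$ with
\[
\Psi_n^w(u)=\Psi_n^w(v)=\Psi_n^w(f),
\]
and by Proposition \ref{prop:comparison} the number $m_{n+1}^w(f)$ lies between $m_{n+1}^w(u)$ and $m_{n+1}^w(v)$. By Lemma \ref{lm:recursion}(i) we can write $v=R_dv_0$ with $v_0\in\mc Y_{n-1}\subseteq\mc Y_n$. Here $d<\infty$, because $v$ is nontrivial by \eqref{eq:trivial}.

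For every $c\in[0,d]$ there is exactly one $G_c\in\mc Y_n$ such that
\begin{equation}\label{eq:path}
\Psi_n^w(R_cG_c)=\Psi_n^w(f).
\end{equation}
Indeed, the right-hand side equals $\Psi_n^w(v)$, and $v=R_c(R_{d-c}v_0)$ with $R_{d-c}v_0\in\mc X_n\subset\mc L$. By Lemma \ref{lm:recursion}(ii), equation \eqref{eq:path} is therefore equivalent to
\[
\Psi_n^{w'}(G_c)=\Psi_n^{w'}(R_{d-c}v_0).
\]
This has a solution by the induction hypothesis for $w'$, and only one by Proposition \ref{prop:comparison}.

Put $g_c=R_cG_c\in\mc X_{n+1}$. Uniqueness shows that $G_0=u$ and $G_d=v_0$, that is,
\[
g_0=u\qquad\text{and}\qquad g_d=v.
\]

\noindent\emph{Claim.} The function $c\mapsto m_{n+1}^w(g_c)$ is continuous on $[0,d]$.

\smallskip

Given the claim, the intermediate value theorem yields $c$ with $m_{n+1}^w(g_c)=m_{n+1}^w(f)$. Together with \eqref{eq:path}, this says that $\Psi_{n+1}^w(g_c)=\Psi_{n+1}^w(f)$, and the induction is complete.

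\smallskip

\noindent\emph{Proof of the claim.} Let $c_l\to c$ in $[0,d]$. It is enough to show that $m_{n+1}^w(g_{c_l})\to m_{n+1}^w(g_c)$ along a subsequence. Since $[0,\infty]^n$ is compact, we may assume that the parameters of $G_{c_l}$ converge to parameters of some $G\in\mc Y_n$. The parameters of $g_{c_l}$, described in the proof of Lemma \ref{lm:recursion}(i), then converge to those of $g=R_cG$. Consequently $g_{c_l}(t)\to g(t)$ at every $t>0$ other than the points $b_j$ of $g$: a factor with $b_j>t$ eventually equals $1$ at $t$, and in the other factors no product $\infty\cdot0$ arises.

By Fatou's lemma $m_1^w(g)\le m_1^w(f)<m_1^w(1)$, so $g(s)<\theta<1$ for some $\theta$ and some point of convergence $s$. By \eqref{eq:decay}, $g_{c_l}(t)\le\theta^{\,t/s-1}$ for all $t$ and all large $l$. Dominated convergence now gives $m_i^w(g_{c_l})\to m_i^w(g)$ for every $i$. Taking $i\le n$, we see that $G$ solves \eqref{eq:path}, so $g=g_c$. Taking $i=n+1$ proves the claim.\hfill$\Box$

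\section{Further remarks}\label{sec:remarks}

\begin{remark}
For nontrivial $f$, the path $(g_c)$ joins the two extremisers $f_-$ and $f_+$ while keeping the first $n$ moments fixed. Hence the possible values of $m_{n+1}$, given these moments, fill the whole interval with endpoints $m_{n+1}(f_\pm)$. This recovers the recursive description of the set of moment vectors in \cite[Section 4.4]{ENT}. The auxiliary fact proved there, that this set is a topological ball, is neither used nor reproved here.
\end{remark}

\begin{remark}
The powers $t^{p_i}$ may be replaced by positive measurable functions $\phi_1,\phi_2,\ldots$ on $(0,\infty)$ which are integrable against $e^{-\delta t}$ for every $\delta>0$ and have the following property. There are signs $\sigma_r$ such that, whenever $0<t_1<\cdots<t_r$, some combination $\sum_{i=1}^{r+1}\lambda_i\phi_i$ with $\sigma_r\lambda_{r+1}>0$ has the sign of $\prod_{j=1}^r(t-t_j)$ throughout $(0,\infty)$. This assumption takes the place of Lemma \ref{lm:descartes}, and the rest of Section \ref{sec:proof} applies unchanged to the weights $e^{-\alpha t}\phi_i(t+\beta)$, with $\sigma=\sigma_n$.
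\end{remark}

\end{document}
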